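# The optimal entropy decay rate for fully discrete porous-medium and fast-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jüngel and Schuchnigg proved exponential entropy decay for an implicit finite-difference scheme for $\partial_tu=(u^\beta)_{xx}$ on the circle. Their proof is complete only when the entropy exponent is $\alpha=\beta+1$, and for $\beta>1$ their rate vanishes with the minimum of the solution. We prove decay at exactly the rate of the linearized scheme, for all $\alpha\ge1$ and $\beta>0$. The prefactor depends only on $\alpha$ and $\beta$, and not on the mesh, the time step or the nonnegative initial datum. The result extends to higher dimensions, to weighted graphs, and to the standard implicit Euler scheme. We also disprove their conjecture on nonlinear summation by parts.

## 1. Introduction

Let $Lf_i=N^2(2f_i-f_{i+1}-f_{i-1})$ on $\mathbb Z_N$. Its spectral gap is $\lambda=4N^2\sin^2(\pi/N)$. Jüngel and Schuchnigg [JS] study the scheme
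$$u_k^\alpha-u_{k-1}^\alpha=-\alpha\tau\,u_k^{\alpha-1}L(u_k^\beta),\qquad k\ge1,$$
and the entropy $H_k=(\langle u_k^\alpha\rangle-U^\alpha)/(\alpha-1)$. Here $\langle\cdot\rangle$ is the average and $U$ is the constant limit of $u_k$.

### Previous results

**The same scheme.** Theorem 1 of [JS] gives $H_k\le(1+\tau\lambda_{\rm JS})^{-k}H_0$, where
$$\lambda_{\rm JS}=\varepsilon\,\frac{4(\alpha-1)\beta}{(\alpha+\beta-1)^2}\cdot2\beta\lambda\min u^{\beta-1},\qquad 0<\varepsilon<1.$$
It requires $\alpha>1$, $\beta\ge1$, and that $(\alpha,\beta)$ lie in a region where a nonlinear summation-by-parts inequality holds. This region is proved to contain the line $\alpha=\beta+1$. Off that line, the inequality is supported by numerics and a local expansion. It is conjectured in [JS] to hold, with constant zero, in the whole range known for the continuous equation. That range corresponds to $-1<\alpha-\beta<2$.

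**The standard implicit Euler scheme.** Chainais-Hillairet, Jüngel and Schuchnigg [CJS] use generalized Beckner inequalities, first for the PDE and then for finite-volume schemes in any dimension. In our notation, their exponential rates for the PDE are stated for $1<\alpha\le2$ and equal
$$\frac{4(\alpha-1)}{\alpha}\beta\lambda\inf u_0^{\beta-1}\quad(\beta>0),\qquad \frac{4\min\{\alpha,\beta-1\}}{(\alpha+\beta-1)^2}\beta\lambda\langle u_0\rangle^{\beta-1}\quad(\beta>1).$$
The second rate allows vanishing data. It is at most $1/(2\alpha)$ times the linearized rate $2\beta\lambda\langle u_0\rangle^{\beta-1}$.

**The continuous equation.** For $\beta>1$ and Neumann conditions, Grillo and Muratori [GM] prove convergence at the linearized rate and show that this rate is sharp. I know of no mesh-uniform analogue for a fully discrete scheme.

### What is new

For the scheme of [JS] we prove
$$\boxed{H_k\le C(\alpha,\beta)\,\bigl(1+\tau\beta\lambda U^{\beta-1}\bigr)^{-2k}H_0}$$
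for all $\alpha\ge1$, $\beta>0$, $\tau>0$, $N\ge2$ and all nonzero $u_0\ge0$. The decay factor is optimal, and in general $C$ cannot be replaced by $1$. The result covers the Shannon entropy, fast diffusion and compactly supported data, for which [JS] gives no rate.

Theorem 1 contains this estimate and its extensions. Theorem 2 gives a fully explicit rate with prefactor one. Theorem 4 disproves the conjecture of [JS].

## 2. Setting and results

Let $X$ be a finite connected graph with at least two vertices. It carries symmetric edge weights $\omega_{xy}$ and a positive probability measure $\nu$. Averages and norms refer to $\nu$. Put
$$Lf(x)=\frac1{\nu(x)}\sum_y\omega_{xy}(f(x)-f(y)),\qquad \mathcal E(f,g)=\langle fLg\rangle,\qquad\mathcal E(f)=\mathcal E(f,f).$$
Let $\lambda$ be the smallest positive eigenvalue of $L$, and let $P_\Lambda$ be the spectral projection for $(0,\Lambda]$. The geometry enters only through numbers $d,\Gamma>0$ such that
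$$\|P_\Lambda f\|_2^2\le\Gamma(\Lambda/\lambda)^{d/2}\|f\|_1^2\qquad\text{for all }f\text{ and all }\Lambda>0.\tag{S}$$

*Periodic grids.* On $\mathbb Z_N^d$, let $L$ be the sum of the one-dimensional operators. The character with frequency $n$, where $|n_i|\le N/2$, has eigenvalue $4N^2\sum_i\sin^2(\pi n_i/N)\ge16|n|^2$. Also $16\le\lambda\le4\pi^2$. So for $\Lambda\ge\lambda$, at most $(1+\sqrt\Lambda/2)^d\le5^d(\Lambda/\lambda)^{d/2}$ characters contribute to $P_\Lambda$. Each Fourier coefficient is bounded by $\|f\|_1$. Hence (S) holds with $\Gamma=5^d$ for every $N\ge2$.

*Finite volumes.* Suppose $\|f\|_2^{2+4/d}\le C_0\mathcal E(f)\|f\|_1^{4/d}$ whenever $\langle f\rangle=0$. The Nash and Poincaré–Wirtinger inequalities of [BCF] give this on finite-volume meshes, with $C_0$ depending only on the domain and the mesh regularity. Nash's argument [N] yields $\|e^{-tL}f\|_2^2\le(dC_0/(4t))^{d/2}\|f\|_1^2$ for such $f$. Taking $t=1/\Lambda$ gives (S) with $\Gamma=4e^2(dC_0\lambda/4)^{d/2}$.

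Fix $\alpha\ge1$, $\beta>0$, $\tau>0$ and $\sigma\in\{1,\alpha\}$. Given $u_0\ge0$ with $u_0\not\equiv0$, consider
$$u_k^\sigma-u_{k-1}^\sigma=-\sigma\tau\,u_k^{\sigma-1}L(u_k^\beta),\qquad u_k>0\quad(k\ge1).\tag{1}$$
The choice $\sigma=\alpha$ is the scheme of [JS], and $\sigma=1$ is the standard scheme. By Lemma 5, there is a unique solution, and it converges to a constant $U$ with $\langle u_0\rangle\le U\le\|u_0\|_\alpha$.

If $u_0>0$, every nonnegative solution is positive. If $u_0$ has zeros and $\sigma>1$, requiring positivity excludes spurious solutions. For example, on $\mathbb Z_2$ the sequence $(0,x_k)$ with $x_k^\sigma+8\sigma\tau x_k^{\sigma+\beta-1}=x_{k-1}^\sigma$ satisfies the equation and loses all its mass.

Write $M_k=\langle u_k\rangle$ and
$$G_k=\frac{\langle u_k^\alpha\rangle-M_k^\alpha}{\alpha-1},\qquad H_k=\frac{\langle u_k^\alpha\rangle-U^\alpha}{\alpha-1}.$$
If $\sigma=1$, mass is conserved and $G_k=H_k$. If $\alpha=1$, both denote the Shannon entropy $\langle u_k\log(u_k/U)\rangle$. **Throughout, $Z$ stands for either $G$ or $H$.** Set
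$$\mu=\beta\lambda U^{\beta-1},\qquad\rho=(1+\tau\mu)^{-1}.$$

**Theorem 1 (optimal rate).** Assume (S) and $\beta>1-2/d$.

**(a)** For all $\tau>0$, we have $Z_k\le(1+c\tau\mu)^{-k}Z_0$ with $c=c(\alpha,\beta,d,\Gamma)>0$.

**(b)** For every $T>0$ there is $C=C(\alpha,\beta,d,\Gamma,T)$ such that, whenever $\tau\mu\le T$,
$$Z_k\le C\rho^{2k}Z_0\qquad(k\ge0).\tag{2}$$

**(c)** On $\mathbb Z_N$, (2) holds for all $\tau>0$ with $C=C(\alpha,\beta)$.

**(d)** The factor $\rho^2$ is optimal on every graph. Let $Lf_1=\lambda f_1$, $\|f_1\|_2=1$ and $u_0=1+\delta f_1$. If $0<\delta\le\delta_0$ and $\tau\mu\le T$, then $Z_k\ge c\rho^{2k}Z_0$ for all $k$. Here $c,\delta_0>0$ depend only on $\alpha,\beta,d,\Gamma,T$.

For $0<\beta\le1-2/d$, the same statements hold with constants that also depend on an upper bound for $\|u_0\|_\infty/U$.

The condition $\beta>1-2/d$ is automatic if $\beta\ge1$ or $d\le2$.

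**Theorem 2 (explicit rate).** Suppose that $\alpha\ge2$ and $X$ is any graph, or that $\alpha\ge1$ and $X=\mathbb Z_N^d$ with $N\ge4$. Let $m_j=\min_xu_j(x)^{\beta-1}$, which is nondecreasing in $j$. Then
$$Z_k\le Z_0\prod_{j=1}^k(1+2\theta\beta\lambda m_j\tau)^{-1},\qquad \theta=\begin{cases}1,&\alpha\le\max\{2,3\beta-1\},\\[2pt] \dfrac2{\alpha-(\beta-1)_+},&\text{otherwise.}\end{cases}$$
For no $(\alpha,\beta)$ does this hold, for all data and time steps, with a constant $\theta>1$.

Since $4(\alpha-1)\beta\le(\alpha+\beta-1)^2$, the value $\theta=1$ strictly improves the constant in $\lambda_{\rm JS}$. For $\beta\ge1$, the range where $\theta=1$ contains the line $\alpha=\beta+1$.

**Proposition 3 (limits of Theorem 1).**

1. In general, (2) fails with $C=1$, even on $\mathbb Z_4$ with $\alpha=\beta=2$.
2. On $\mathbb Z_N^d$ with $0<\beta<1-2/d$, neither (a) nor (b) holds with constants independent of $N$ and $u_0$.

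For a periodic sequence $w$, write $\Delta w_i=w_{i+1}-2w_i+w_{i-1}$ and
$$S_{A,B}(w)=\sum_{i\in\mathbb Z_N}\Delta w_i\,\Delta(w^A)_i\,w_i^B.$$
The conjecture in [JS, §1] asserts that $S_{A,B}(w)\ge0$ for all positive $w$ and all $(A,B)$ in
$$R_c=\{(A,B):A>0,\ (2A-B-1)(A+B-2)<0\}.$$

**Theorem 4 (the conjecture is false).** Let $1<p<2$. Each of the boundary points $(p,2-p)$ and $(1/p,2/p-1)$ of $R_c$ has a neighbourhood $V$ with the following property. For every sufficiently large $N$, there is $w>0$ on $\mathbb Z_N$ such that $S_{A,B}(w)<0$ for all $(A,B)\in V$.

I do not compute the best prefactor in (2), or decide whether it is uniform in the data when $\beta=1-2/d$. The values $\theta<1$ in Theorem 2 are not claimed to be optimal.

**Method.** Entropy dissipation controls the high frequencies at an arbitrarily large rate. The low frequencies solve the linearized scheme, up to an error bounded by the decrement of a Lyapunov function comparable to the entropy. Combining these two facts doubles any known decay exponent, until the optimal one is reached. The separation of frequencies is in the spirit of [N] and [FP].

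## 3. Basic properties of the scheme

Define
$$\phi(s|t)=\alpha\int_t^s(s-x)x^{\alpha-2}\,dx,\qquad\phi(s)=\phi(s|1).$$
For $u\ge0$ with mean $M>0$, let $G(u)=\langle\phi(u|M)\rangle$. Then $G_k=G(u_k)$, and
$$\langle\phi(u|t)\rangle=G(u)+\phi(M|t)\ge G(u)\qquad(t>0).\tag{3}$$
For $u>0$, let $D(u)=\mathcal E(\phi'(u),u^\beta)$, and write $D_k=D(u_k)$. Put $\gamma=(\alpha+\beta-1)/2$. The Cauchy–Schwarz inequality $(\int_s^tx^{\gamma-1}dx)^2\le\int_s^tx^{\alpha-2}dx\int_s^tx^{\beta-1}dx$, applied on each edge, gives
$$D(u)\ge\frac{\alpha\beta}{\gamma^2}\mathcal E(u^\gamma).\tag{4}$$

**Lemma 5.** Problem (1) has a unique solution, and $\min u_{k-1}\le u_k\le\max u_{k-1}$. Moreover,
$$r_k:=u_k-u_{k-1}+\tau L(u_k^\beta)\ge0,\qquad\|r_k\|_1=M_k-M_{k-1}.\tag{5}$$
The solution converges to a constant $U>0$ with $M_k\le U\le\|u_k\|_\alpha$. Finally,
$$0\le H_k\le G_k,\qquad Z_{k-1}-Z_k\ge\tau D_k.\tag{6}$$
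If $\sigma=\alpha>1$, then $H_{k-1}-H_k=\tau D_k$.

*Proof.* Put $w=u_{k-1}$ and $y=u_k^\beta$. The equation reads
$$F_x(y(x))+\sigma\tau Ly(x)=0,\qquad F_x(t)=t^{1/\beta}-w(x)^\sigma t^{(1-\sigma)/\beta}.$$
Each $F_x$ is strictly increasing and $L$ is positive semidefinite. This gives uniqueness.

Suppose $w>0$. Minimize $\sum_x\nu(x)\int_1^{y(x)}F_x+\frac{\sigma\tau}2\mathcal E(y)$ over the box $[\min w^\beta,\max w^\beta]^X$. The partial derivative in $y(x)$ is nonpositive when $y(x)$ is at the lower endpoint, and nonnegative when it is at the upper endpoint. So all partial derivatives vanish at a minimizer, which is the required solution.

For general $w$, solve with datum $w+\delta$, and let $u\ge0$ be a subsequential limit of the solutions $u_\delta$ as $\delta\to0$. Then
$$z:=u+\sigma\tau L(u^\beta)=\lim\,(w+\delta)^\sigma u_\delta^{1-\sigma}\ge w^\sigma(\max w)^{1-\sigma}.$$
If $u(x)=0$, then $z(x)\ge0$ forces $u$ to vanish at all neighbours of $x$. By connectedness $u\equiv0$, which contradicts $z\not\equiv0$. Hence $u>0$, and $u$ solves the equation.

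By (1) and convexity,
$$r_k=\frac{w^\sigma-u_k^\sigma-\sigma u_k^{\sigma-1}(w-u_k)}{\sigma u_k^{\sigma-1}}\ge0.\tag{7}$$
This proves (5). In particular, $M_k$ increases to a finite limit $U>0$.

If $\sigma=\alpha>1$, averaging (1) gives $\langle u_{k-1}^\alpha\rangle-\langle u_k^\alpha\rangle=(\alpha-1)\tau D_k$. If $\sigma=1$, mass is conserved, and convexity gives $G_{k-1}-G_k\ge\langle\phi'(u_k)(u_{k-1}-u_k)\rangle=\tau D_k$. In both cases $\sum_kD_k<\infty$, so $u_k\to U$ by (4). The remaining claims follow because $M_k$ increases to $U$ and $\|u_k\|_\alpha$ decreases to $U$. ∎

We need one more form of the scheme. If $u_{k-1}>0$, Cauchy's mean value theorem shows that $y_k=u_k^\beta$ satisfies
$$y_{k-1}=y_k+\tau a_kLy_k,\qquad a_k=\beta u_k^{\sigma-1}\xi_k^{\beta-\sigma},\tag{8}$$
where $\xi_k(x)$ lies between $u_{k-1}(x)$ and $u_k(x)$.

**Normalization.** Replace $u$ by $u/U$, $L$ by $L/\lambda$, and $\tau$ by $\tau\lambda U^{\beta-1}$. This preserves (1), (S), $\tau\mu$ and $Z_k/Z_0$. In Sections 4 and 5 we therefore assume $U=\lambda=1$. There, $c$ and $C$ denote positive constants with the dependence allowed in Theorem 1.

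## 4. Functional inequalities

**Lemma 6.** Let $u\ge0$ satisfy $M=\langle u\rangle\le1\le\|u\|_\alpha$, and write $G=G(u)$. Then
$$1-M\le(\alpha-1)G,\qquad\langle\phi(u)\rangle\le\alpha G,\qquad\|u-1\|_1\le C\sqrt G.\tag{9}$$
If $u>0$ and $D=D(u)$, then
$$G\le CD,\qquad\|u^\beta-1-\beta(u-1)\|_1\le CD.\tag{10}$$
Moreover, for every $\varepsilon>0$ there are $\Lambda\ge1$ and $C_\varepsilon$ such that
$$G\le\varepsilon D+C_\varepsilon\min\{1,\ \|P_\Lambda u\|_2^2+G^2\}.\tag{11}$$
Apart from $\varepsilon$, the constants depend only on $\alpha,\beta,d,\Gamma$. If $\beta\le1-2/d$, they also depend on an upper bound for $\|u\|_\infty$.

*Proof.* **Step 1: proof of (9).** If $\alpha=1$, then $M=1$. Otherwise $(\alpha-1)G\ge1-M^\alpha\ge1-M$. The function $\phi$ is convex with $\phi(0)=1$ and $\phi(1)=0$, so $\phi(M)\le1-M$. Now (3) gives the second inequality.

Comparing both sides near $s=1$ and at infinity shows that
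$$|s^a-1|\le C\bigl(\sqrt{\phi(s)}+\phi(s)\bigr)\qquad(s\ge0,\ a\in\{1,\alpha\}).\tag{12}$$
Thus $\|u-1\|_1\le C(\sqrt G+G)$. Since also $\|u-1\|_1\le2$, the third inequality follows.

**Step 2: large values of $u$.** For any $\psi$ and $\Lambda>0$,
$$\|\psi\|_2^2\le\langle\psi\rangle^2+\|P_\Lambda\psi\|_2^2+\Lambda^{-1}\mathcal E(\psi).\tag{13}$$
Suppose the support of $\psi$ has measure at most $s\le1/2$. Then $\|\psi\|_1^2\le s\|\psi\|_2^2$. Using (S) in (13) with $\Lambda=(4\Gamma s)^{-2/d}$, we obtain
$$\|\psi\|_2^2\le4(4\Gamma s)^{2/d}\mathcal E(\psi).$$

We apply this to dyadic truncations, as in [BCLS]. For $j\ge1$, let
$$\psi_j=\min\{(u^\gamma-2^{j\gamma})_+,\ (2^\gamma-1)2^{j\gamma}\}.$$
Since $M\le1$, the support of $\psi_j$ has measure at most $2^{-j}$. Hence
$$\mathcal E(\psi_j)\ge c\,2^{j(2\gamma+2/d)}\,\nu(u\ge2^{j+1}).$$
Along any edge, the absolute increments of the $\psi_j$ sum to at most that of $u^\gamma$. So $\sum_j\mathcal E(\psi_j)\le\mathcal E(u^\gamma)$. By (4),
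$$\langle u^q\mathbf 1_{u\ge4}\rangle\le CD\tag{14}$$
with $q=2\gamma+2/d=\alpha+\beta-1+2/d$.

If $\beta>1-2/d$, then $q>\max\{\alpha,\beta\}$. Otherwise, the bound on $\|u\|_\infty$ lets us replace $q$ by $\alpha+1$ in (14). In either case we may assume $q>\max\{\alpha,\beta\}$.

For $R\ge4$, put $g_R=\min\{\max\{u,\frac12\},R\}-1$. This is a Lipschitz function of $u^\gamma$, and $\phi(u)\le C_Rg_R^2$ where $u\le R$. Let $\eta(R)=\sup_{s\ge R}\phi(s)/s^q$, which tends to $0$ as $R\to\infty$. By (3), (4) and (14),
$$\mathcal E(g_R)\le C_RD,\qquad G\le C_R\|g_R\|_2^2+C\eta(R)D,\tag{15}$$
where $C$ does not depend on $R$.

**Step 3: proof of (10).** Let $g=g_4$, with mean $\bar g$ and variance $V$. Since $\lambda=1$, we have $V\le\mathcal E(g)\le CD$.

Suppose $\bar g\ge0$. From $u\ge1+g-\frac12\mathbf 1_{g=-1/2}$, $M\le1$ and Chebyshev's inequality,
$$\bar g\le\tfrac12\nu(g=-\tfrac12)\le2V.$$
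Suppose $\bar g<0$. By (14) and Taylor's formula on $[\frac12,4]$,
$$1\le\langle u^\alpha\rangle\le\langle(1+g)^\alpha\rangle+CD\le(1+\bar g)^\alpha+CV+CD\le1+\bar g+CD.$$
In both cases $|\bar g|\le CD$. Since $|\bar g|\le3$, we get $\|g\|_2^2=V+\bar g^2\le CD$. Then (15) gives $G\le CD$.

The second inequality in (10) follows from the first, (9), (14) and the pointwise bound
$$|u^\beta-1-\beta(u-1)|\le C\phi(u)+Cu^q\mathbf 1_{u\ge4}.$$

**Step 4: proof of (11).** Fix $R$ so that $C\eta(R)\le\varepsilon/2$ in (15). Since $|g_R|\le R$, we have $G\le\varepsilon D+C_\varepsilon$.

Next, $|u-1-g_R|\le C\phi(u)$ pointwise. By (9) and (S),
$$|\langle g_R\rangle|\le CG,\qquad\|P_\Lambda g_R\|_2\le\|P_\Lambda u\|_2+C_\Lambda G.$$
So (13) and (15) give
$$\|g_R\|_2^2\le2\|P_\Lambda u\|_2^2+C_\Lambda G^2+C_R\Lambda^{-1}D.$$
Insert this in (15) and take $\Lambda$ large. ∎

## 5. Proof of Theorem 1(a), (b) and (d)

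By Lemma 5, every $u_k$ satisfies the hypothesis of Lemma 6, and $u_k>0$ for $k\ge1$. In our normalization $\mu=\beta$.

### Part (a)

By (6) and (10), $Z_{k-1}-Z_k\ge\tau D_k\ge c\tau G_k\ge c\tau Z_k$. Iterate this inequality.

### Part (b)

Since $\tau\beta\le T$, there is $\kappa=\kappa(\beta,T)$ with
$$1+\kappa\tau\ge(1+\tau)\rho^{-2}.\tag{16}$$
Apply (11) with $\varepsilon=1/(2\kappa)$. This fixes $\Lambda$. Put $K=2C_\varepsilon$ and $b_k=\|P_\Lambda u_k\|_2$. For $k\ge1$ we obtain
$$D_k\ge\kappa G_k-C(b_k^2+G_k^2),\tag{17}$$
$$D_k\ge\kappa G_k\quad\text{if }G_k\ge K.\tag{18}$$

**Step 1: the low frequencies.** Let $Q_k=u_k^\beta-1-\beta(u_k-1)$. Applying $P_\Lambda$ to (5) gives
$$(I+\tau\beta L)P_\Lambda u_k=P_\Lambda u_{k-1}+v_k,\qquad v_k=P_\Lambda r_k-\tau LP_\Lambda Q_k.\tag{19}$$
Put $W_k=G_k+1-M_k$. By (9), $0\le W_k\le\alpha G_k$. By (S), (5), (10) and (6),
$$\|v_k\|_2\le C(M_k-M_{k-1}+\tau D_k)\le C(W_{k-1}-W_k).$$
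Summation by parts gives
$$\sum_{j=1}^k\rho^{1-j}(W_{j-1}-W_j)=W_0+(1-\rho)\sum_{j=1}^{k-1}\rho^{-j}W_j-\rho^{1-k}W_k.$$
Therefore
$$\sum_{j=1}^k\rho^{1-j}\|v_j\|_2\le CG_0+C(1-\rho)\sum_{j=1}^{k-1}\rho^{-j}G_j.\tag{20}$$
On the range of $P_\Lambda$ we have $L\ge1$, so (19) implies $b_k\le\rho(b_{k-1}+\|v_k\|_2)$. Also $b_0\le C\sqrt{G_0}$ by (S) and (9). Hence
$$\rho^{-k}b_k\le C\sqrt{G_0}+CG_0+C(1-\rho)\sum_{j=1}^{k-1}\rho^{-j}G_j.\tag{21}$$

**Step 2: doubling the exponent when $G_0\le K$.** Call $s\in(0,2]$ *admissible* if $G_k\le C_s\rho^{sk}G_0$ for all $k$, with $C_s$ depending only on $s$ and the allowed parameters. By (a) and Bernoulli's inequality, every $s\le\min\{c,1\}$ is admissible.

We claim that if $s\ne1$ is admissible, then so is $s'=2\min\{s,1\}$.

For $0<a\le1$ we have $1-\rho^a\ge a(1-\rho)$. Summing the geometric series therefore gives
$$(1-\rho)\sum_{j=1}^{k-1}\rho^{(s-1)j}\le\frac{\rho^{k\min\{s-1,0\}}}{|s-1|}.$$
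Since $G_0\le K$, it follows from (21) that $b_k^2+G_k^2\le C\rho^{s'k}G_0$. By (6) and (17),
$$(1+\kappa\tau)G_k\le G_{k-1}+C\tau\rho^{s'k}G_0.$$
Put $x_k=\rho^{-s'k}G_k$. Since $s'\le2$, (16) yields
$$(1+\tau)x_k\le x_{k-1}+C\tau G_0.$$
By induction, $x_k\le\max\{1,C\}G_0$. This proves the claim.

Start from an admissible exponent of the form $\frac43\cdot2^{-n}$. Repeated doubling reaches $\frac43$ without passing through the value $1$. One more application of the claim gives $s=2$. The number of applications depends only on the constant in (a).

**Step 3: the case $G_0>K$.** Let $n\ge1$ be the first index with $G_n\le K$. For $1\le k<n$, (6), (16) and (18) give $G_k\le\rho^2G_{k-1}$. Hence
$$G_n\le G_{n-1}\le(1+T)^2\rho^{2n}G_0.$$
Apply Step 2 to the solution starting at $u_n$, which has the same limit $U$. This proves (2) for $G$.

**Step 4: the entropy $H$.** Let $n=\lceil1/\tau\rceil$, so that $\rho^{-2n}\le e^{2\beta+2T}$. By (6) and (10),
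$$G_n\le\tau\sum_{j=1}^nG_j\le C\tau\sum_{j=1}^nD_j\le CH_0.$$
For $k\ge n$ we get $H_k\le G_k\le C\rho^{2(k-n)}G_n\le C\rho^{2k}H_0$. For $k<n$ we have $H_k\le H_0\le C\rho^{2k}H_0$.

### Part (d)

By (S) and duality, $\|f_1\|_\infty\le\sqrt\Gamma$. For $\delta\sqrt\Gamma\le\frac12$, the limit before normalization therefore lies in $[1,\frac32]$. After normalization, $\|P_1u_0\|_2\ge2\delta/3$ and $G_0\le C\delta^2$.

Use (19) and (20) with $\Lambda=1$. On the range of $P_1$, the operator $I+\tau\beta L$ is multiplication by $\rho^{-1}$. Together with (b), this gives
$$\|\rho^{-k}P_1u_k-P_1u_0\|_2\le\sum_{j=1}^k\rho^{1-j}\|v_j\|_2\le CG_0\le C\delta^2.$$
For small $\delta$ it follows that $\|P_1u_k\|_2\ge\delta\rho^k/2$. By (S) and (9), $G_k\ge c\delta^2\rho^{2k}\ge c\rho^{2k}G_0$. Finally, by (6) and (10),
$$H_k\ge c\tau\sum_{j>k}G_j\ge c\,\frac{\tau\rho^2}{1-\rho^2}\rho^{2k}G_0\ge\frac{c}{\beta(2+T)}\rho^{2k}H_0.\qquad∎$$

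## 6. Proof of Theorem 1(c)

Normalize $U=1$, but keep the original operator $L$ on $\mathbb Z_N$. In this section, constants depend only on $\alpha$ and $\beta$. If $\tau\le4$, apply (b) with $T=16\pi^2\beta$. So assume $\tau>4$.

The gradient $\nabla y_i=N(y_{i+1}-y_i)$ has mean zero and total variation $\|Ly\|_1$. Thus
$$\max y-\min y\le\|\nabla y\|_1\le\mathcal E(y)^{1/2}\le\|\nabla y\|_\infty\le\|Ly\|_1.$$
Let $y_k=u_k^\beta$ and $e_k=\mathcal E(y_k)^{1/2}$. By (1), $\sigma\tau Ly_k\ge-u_k$. Since $Ly_k$ has mean zero, $\|Ly_k\|_1\le2M_k/\tau\le2/\tau$. By Lemma 5, $\min y_k\le1\le\max y_k$. Hence
$$\|y_k-1\|_\infty\le e_k\le\|Ly_k\|_1\le\frac2\tau<\frac12\qquad(k\ge1).\tag{22}$$
In particular, $ce_k^2\le D_k\le Ce_k^2$ and $G_k\le Ce_k^2$ for $k\ge1$.

For $k\ge2$, (8) and the Cauchy–Schwarz inequality give
$$e_{k-1}e_k\ge\mathcal E(y_{k-1},y_k)=e_k^2+\tau\langle a_k(Ly_k)^2\rangle\ge(1+\tau\lambda\min a_k)e_k^2.$$
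By (22), $a_k\ge c$. So $e_k\le e_{k-1}/(1+c)$, and $\sum_{k\ge1}e_k\le C$. Using (22) again, we get $a_k\ge\beta\exp(-Ce_{k-1})$. Therefore $e_k\le\rho\exp(Ce_{k-1})\,e_{k-1}$, and
$$e_k\le C\rho^{k-1}e_1\qquad(k\ge1).\tag{23}$$

By (22), (1), (12) and (9),
$$e_1\le\frac C\tau\bigl(\|u_0^\sigma-1\|_1+\|u_1^\sigma-1\|_1\bigr)\le\frac C\tau\bigl(\sqrt{G_0}+G_0\bigr).$$
We also have $e_1\le2/\tau$ and $1/\tau\le C\rho$. So $e_1\le C\rho\sqrt{G_0}$, and (23) proves (2) for $G$.

If $\sigma=1$, then $H=G$. Otherwise, use the equality in Lemma 5, (23) and $\rho\le(1+64\beta)^{-1}$:
$$H_k=\tau\sum_{j>k}D_j\le C\rho^{2k}\tau e_1^2\le C\rho^{2k}\tau D_1\le C\rho^{2k}H_0.\qquad∎$$

## 7. Proof of Theorem 2

By (6), it suffices to prove
$$D(u)\ge2\theta\beta\lambda m\,G(u)\qquad\text{for }u>0,\quad m=\min_xu(x)^{\beta-1}.\tag{24}$$
The mean value theorem gives $D(u)\ge\beta m\,\mathcal E(\phi'(u),u)$. This reduces the cases $\alpha<2$ and $\beta<1$ to $\beta=1$. Two cases remain.

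**Case 1: $1\le\alpha<2$, $\beta=1$, $X=\mathbb Z_N^d$, $N\ge4$.** Frank and Ivanisvili [FI, Theorem 1 and Remarks (f), (g)] prove the sharp logarithmic Sobolev inequality
$$\langle f^2\log(f^2/\|f\|_2^2)\rangle\le\frac2\lambda\mathcal E(f),$$
and hence $\|e^{-tL}f\|_2\le\|f\|_p$ when $e^{-2\lambda t}=p-1$. For even $N$, the inequality is due to Chen and Sheu.

Take $f=u^{\alpha/2}$. By (4), $D\ge(4/\alpha)\mathcal E(f)$. This proves (24) for $\alpha=1$. For $\alpha>1$, put $p=2/\alpha$ and follow Beckner's argument [B]. Since $(1-e^{-2xt})/x$ decreases in $x$, the spectral theorem gives
$$(\alpha-1)G=\|f\|_2^2-\|f\|_p^2\le\|f\|_2^2-\|e^{-tL}f\|_2^2\le\frac{2-p}\lambda\mathcal E(f).$$
As $2-p=2(\alpha-1)/\alpha$, we obtain $D\ge2\lambda G$.

**Case 2: $\alpha\ge2$, $\beta\ge1$.** Here $\gamma\ge1$ and $\theta\le1$. We claim that
$$\frac{(s^\gamma-t^\gamma)^2}{\gamma^2}\ge\frac{2\theta}\alpha\min\{s,t\}^{\beta-1}\phi(s|t)\qquad(s,t>0).\tag{25}$$
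If $s\ge t$, the left side equals
$$2\iint_{t<x<y<s}(xy)^{\gamma-1}\,dx\,dy\ \ge\ 2t^{\beta-1}\iint_{t<x<y<s}x^{\alpha-2}\,dx\,dy=\frac2\alpha t^{\beta-1}\phi(s|t).$$

If $s<t$, we may take $s=1$ by homogeneity. Both sides vanish at $t=1$. Comparing their derivatives in $t$, it suffices to show that
$$J:=\frac1{t-1}\int_1^tx^{\gamma-1}dx\ge\theta t^a,\qquad a=\frac{\alpha-\beta-1}2.$$
By concavity, the mean of $\log x$ over $[1,t]$ is at least $\frac12\log t$. Jensen's inequality then gives $J\ge t^{(\gamma-1)/2}$. This is at least $t^a$ when $\alpha\le3\beta-1$.

If $\alpha>3\beta-1$, then $0<a\le\gamma-1$ and $\theta=1/(a+1)$. Hence
$$J\ge\frac{t^{a+1}-1}{(a+1)(t-1)}\ge\theta t^a.$$
This proves (25).

Now choose $t$ with $t^\gamma=\langle u^\gamma\rangle$, so that $t\ge\min u$. By (4), the spectral gap, (25) and (3),
$$D\ge\frac{\alpha\beta\lambda}{\gamma^2}\langle(u^\gamma-t^\gamma)^2\rangle\ge2\theta\beta\lambda m\langle\phi(u|t)\rangle\ge2\theta\beta\lambda mG.$$

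**Optimality.** Suppose the estimate held with some $\theta>1$. Take the datum of Theorem 1(d). For small $\delta$ and $\tau$ we have $1+2\theta\beta\lambda m_0\tau>\rho^{-2}$. As $k\to\infty$, this contradicts the lower bound in Theorem 1(d). ∎

## 8. Proof of Proposition 3

We first bound the mass defect. If $u_0>0$, then
$$0\le U-M_0\le C\tau\,\mathcal E(u_0^\beta),\tag{26}$$
where $C$ depends only on $\alpha$, $\beta$, $\min u_0$ and $\max u_0$.

Indeed, (7), (1) and the maximum principle give $r_k\le C(u_k-u_{k-1})^2\le C\tau^2(Ly_k)^2$. By (8),
$$\mathcal E(y_{k-1})-\mathcal E(y_k)\ge2\tau\langle a_k(Ly_k)^2\rangle\ge c\tau\|Ly_k\|_2^2.$$
Summing over $k$ and using (5) proves (26).

**Part 1.** Take $u_0=(\delta,1,1,1)$ on $\mathbb Z_4$, where $\lambda=32$. As $\delta\to0$,
$$D(u_0)\to16,\qquad2\beta\lambda M_0G_0\to4\cdot32\cdot\tfrac34\cdot\tfrac3{16}=18.$$
Fix a small $\delta>0$ and let $\tau\to0$. Then $u_1=u_0-\tau L(u_0^2)+o(\tau)$, and $U\to M_0$ by (26). Hence
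$$\frac{Z_1}{Z_0}=1-\tau\frac{D(u_0)}{G_0}+o(\tau),\qquad\rho^2=1-2\tau\beta\lambda M_0+o(\tau).$$
So $Z_1>\rho^2Z_0$ for small $\tau$.

**Part 2.** Take $u_0=1+N^d\mathbf 1_{\{0\}}$, so that $M_0=2$. Fix $t>0$. By (26), for each $N$ we can choose $\tau=t/k$ so small that $U\le3$, $\tau\mu\le T$ and $G_k-H_k\le1$.

Since $2+d\beta<d$, (5) and the maximum principle give, for large $N$,
$$u_k(0)\ge N^d-2dN^2t(1+N^d)^\beta\ge N^d/2.$$
Thus $G_k\ge N^{-d}\phi(N^d/2\,|\,3)$, which tends to infinity with $N$. By (3), $G_0\le N^{-d}\phi(1+N^d)$. It follows that $Z_k\ge c_\alpha Z_0$ for large $N$, with $c_\alpha>0$ independent of $t$.

On the other hand, $\mu\ge16\beta3^{\beta-1}$. A uniform version of (a) or (b) would give $Z_k\le Ce^{-ct}Z_0$. This is a contradiction for large $t$. ∎

## 9. Proof of Theorem 4

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\ell>0$, define
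$$\zeta(x)=\int_0^x\chi\Bigl(\frac{\log s}\ell\Bigr)ds.$$
Then $\zeta(x)=x$ on $[0,1]$, $\zeta$ is constant on $[e^\ell,\infty)$, and $0<\zeta(x)\le x$ for $x>0$. Consequently,
$$\int_0^\infty\zeta\,(\zeta'')^2dx\le\frac{\|\chi'\|_{L^2}^2}\ell,\qquad\int_0^\infty(\zeta')^2\zeta''\,dx=-\frac13.$$
Since $(\zeta^p)''\zeta^{2-p}=p\zeta\zeta''+p(p-1)(\zeta')^2$, we obtain
$$I:=\int_0^\infty\zeta''\,(\zeta^p)''\,\zeta^{2-p}dx\le\frac{p\|\chi'\|_{L^2}^2}\ell-\frac{p(p-1)}3.$$
Fix $\ell$ so large that $I<0$.

For $h>0$ and $N\ge2e^\ell/h+6$, put $z_i=\zeta(h\operatorname{dist}(i,N\mathbb Z))$. Consider
$$S=\sum_{i\in\mathbb Z_N}\Delta z_i\,\Delta(z^p)_i\,z_i^{2-p}.$$
The term at the corner $i=0$ vanishes, because $z_0=0$ and $p<2$. The terms with $1\le|i|\le1/h-1$ vanish, because $\Delta z_i=0$ there. The flat part contributes nothing, so $S$ does not depend on $N$.

The remaining terms involve $\zeta$ only on a fixed compact interval where it is smooth and positive. By Taylor's formula and convergence of Riemann sums, $h^{-3}S\to2I<0$ as $h\to0$.

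Fix $h$ with $S<0$. By continuity, the sum stays negative when $z$ is replaced by the positive sequence $\tilde z=z+\delta$, for small $\delta>0$. The new sum equals both $S_{p,\,2-p}(\tilde z)$ and $S_{1/p,\,2/p-1}(\tilde z^p)$. For $w=\tilde z$ or $w=\tilde z^p$, the function $(A,B)\mapsto S_{A,B}(w)$ is continuous and independent of $N$. This proves the theorem. ∎

**Consequence for the Bakry–Emery method.** The proof in [JS] requires the Fisher information $\mathcal E(u_k^\gamma)$ to decrease. For $u_0>0$ on $\mathbb Z_N$, as $\tau\to0$,
$$\mathcal E(u_1^\gamma)-\mathcal E(u_0^\gamma)=-2\gamma N^3\tau\,S_{A,B}(u_0^\gamma)+o(\tau),\qquad A=\frac\beta\gamma,\quad B=\frac{\gamma-1}\gamma.$$
The two families of points in Theorem 4 correspond to the half-lines $\{\alpha-\beta=-1,\ \alpha>1\}$ and $\{\alpha-\beta=2,\ \beta>\frac12\}$. Near each point of these half-lines, the discrete Fisher information can increase on arbitrarily fine grids. That method therefore cannot cover the whole strip $-1<\alpha-\beta<2$, whereas Theorem 1 applies to all $\alpha\ge1$ and $\beta>0$.
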